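# Weighted Generalizations of Berge's Path Partition Conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

Berge conjectured in 1982 that every $k$-optimal path partition of a digraph has an orthogonal partial $k$-coloring. Its numerical consequence, Linial's conjecture, was recently proved by Lei, Shi and Yang. Both statements make sense when the vertices carry positive integer weights, and for acyclic digraphs both remain true. We settle the weighted form of Berge's conjecture for every $k$: it is true for $k\le 2$ and false for $k\ge 3$. For $k=3$ the counterexample has 33 vertices and only one directed cycle. The three vertices of that cycle have weight two, and all other vertices have weight one. The same digraph refutes the weighted form of the dual conjecture of Aharoni, Hartman and Hoffman. Linial's inequality, by contrast, holds for all weights. Berge's original, unweighted conjecture is not settled here.

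## Introduction

Our question comes from two bodies of work, which we describe informally before giving precise definitions in Chapter 1.

The first concerns paths and stable sets in arbitrary digraphs. Gallai and Milgram [G-M] showed that if the vertices of a digraph are partitioned into as few paths as possible, then some stable set meets every path. For posets this is Dilworth's theorem, which Greene and Kleitman [G-K] extended from one antichain to $k$ antichains. In their theorem a path $Q$ costs $\min(k,|Q|)$, and a partition of least total cost is called *$k$-optimal*. Linial [Lin] conjectured that in any digraph, $k$ stable sets can cover at least as many vertices as this least cost. Berge [Ber] asked for more: given any $k$-optimal partition, there should be $k$ disjoint stable sets such that each path $Q$ meets $\min(k,|Q|)$ of them.

Linial's conjecture is now a theorem of Lei, Shi and Yang [LSY]. Berge's conjecture is known for acyclic digraphs [AHH][Cam], for $k=2$ [B-H], and when $k$ is within three of the order of a longest path [Her]. Sridharan [Sri] proved it under a restriction on the cycles that covers, in particular, digraphs with only one directed cycle.

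The second body of work explains the acyclic case by linear programming. Frank [Fra] derived the Greene–Kleitman theorem from minimum cost flows, and Cameron and Edmonds [C-E] developed a general polyhedral setting for such results. From this point of view there is no reason for all vertices to count equally. We may give each vertex $v$ a weight $w(v)$, charge a path the smaller of $k$ and its total weight, and allow $v$ to receive up to $w(v)$ colors. The acyclic theory goes through unchanged.

It is natural to ask whether weights are equally harmless in the presence of cycles. We do not know of a place where this has been formally conjectured, but there is a good deal of evidence for it. Weights play no role when $k=1$. We shall see that they do not disturb Linial's inequality or the case $k=2$ either. Nevertheless, the answer is no.

**Main Theorem.** *Let $k$ be a positive integer. The assertion that every $k$-optimal path partition of every weighted digraph has an orthogonal partial $k$-coloring is true if and only if $k\le2$.*

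Chapter 1 recalls the dual solutions, or *potentials*, that govern the acyclic case. In section 1 of Chapter 2 we treat $k=2$ by adding arcs to the partition so as to pin down as much of a potential as possible. With all weights equal to one, this gives a short proof of the theorem of Berger and Hartman.

The counterexample is in section 2. Its idea is that no path partition can use all three arcs of a directed triangle. Optimality can therefore be certified by three different potentials, each of which ignores one arc. We build the digraph out of these three potentials, in such a way that no coloring can reconcile them. Section 3 treats the dual conjecture and Linial's inequality.

What does this say about Berge's own conjecture? It remains open for $k\ge3$. Our example shows that a proof must use the fact that each vertex receives at most one color. No argument that is indifferent to weights can succeed, even for digraphs with a single cycle.

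# Chapter 1. Preliminaries

## 1. Digraphs, weights, and colorings

Digraphs are finite and have no loops or multiple arcs, but opposite arcs are allowed. Paths and cycles are directed, and a single vertex counts as a path. A set of vertices is *stable* if no arc has both ends in it. A *path partition* is a family of vertex-disjoint paths covering all the vertices.

A *weighted digraph* is a digraph $D$ together with a function $w$ from $V(D)$ to the positive integers. We write $w(Q)$ for the total weight of the vertices of a path $Q$. Fix a positive integer $k$. We call $Q$ *long* if $w(Q)\ge k$ and *short* otherwise. The *$k$-norm* of a path partition $\mathcal P$ is
$$|\mathcal P|_k=\sum_{Q\in\mathcal P}\min\bigl(k,w(Q)\bigr).$$
Its minimum is denoted by $\pi_k(D)$, and a partition attaining the minimum is *$k$-optimal*.

**Definition.** An indexed family of stable sets *respects $w$* if each vertex $v$ lies in at most $w(v)$ of its members. A *partial $k$-coloring* is such a family $(S_1,\dots,S_k)$. It is *orthogonal* to $\mathcal P$ if each $Q\in\mathcal P$ meets $\min(k,w(Q))$ of the sets $S_i$.

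When $w\equiv1$, these are Berge's definitions.

## 2. Potentials

The facts in this section are standard in substance; compare [Fra], [AHH], [Cam] and [C-E]. We include proofs because we need them with weights.

**Definition.** A *potential* of a weighted digraph $H$ is a pair of functions $a,b:V(H)\to\{0,1,\dots,k\}$ such that

1. $b(v)-a(v)\le w(v)$ for every vertex $v$, and
2. $b(u)\le a(v)$ for every arc $uv$.

Its *value* is $\sum_v\bigl(b(v)-a(v)\bigr)$. Individual terms of this sum may be negative.

**Proposition 1.** *If $\mathcal P$ is a path partition of $H$, then every potential of $H$ has value at most $|\mathcal P|_k$. If equality holds, then*

- *$b(v)-a(v)=w(v)$ for every vertex $v$ of a short path of $\mathcal P$, and*
- *every long path $v_1\cdots v_m$ of $\mathcal P$ has $a(v_1)=0$, $b(v_m)=k$, and $b(v_i)=a(v_{i+1})$ for $i<m$.*

*Proof.* The contribution of a path $Q=v_1\cdots v_m$ to the value is at most $w(Q)$, by condition 1. It also equals
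$$b(v_m)-a(v_1)-\sum_{i<m}\bigl(a(v_{i+1})-b(v_i)\bigr),$$
which is at most $k$, by condition 2. Both assertions follow. ∎

**Proposition 2.** *If $H$ is acyclic, then it has a potential of value $\pi_k(H)$.*

*Proof.* Let $H$ have $n$ vertices. Form a bipartite graph with two copies $v'$ and $v''$ of each vertex $v$. Join $u'$ to $v''$ by an edge of profit $k$ for each arc $uv$. Join $v'$ to $v''$ by an edge of profit $k-w(v)$ whenever $w(v)<k$.

A matching consists of a set $L$ of vertices, corresponding to edges of the second kind, and a set $F$ of arcs. Because $H$ is acyclic, $F$ partitions the vertices outside $L$ into $r=n-|L|-|F|$ paths. The profit is $kn-\bigl(kr+w(L)\bigr)$. These $r$ paths and the single vertices of $L$ form a path partition of $k$-norm at most $kr+w(L)$. Conversely, any path partition $\mathcal P$ gives a matching with $kr+w(L)=|\mathcal P|_k$, by letting $L$ consist of the vertices of its short paths. So the greatest profit is $kn-\pi_k(H)$.

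By Egerváry's theorem [Ege], the greatest profit equals the least sum of a nonnegative integer function $y$ on the copies whose values at the two ends of each edge add up to at least its profit. An optimal $y$ is everywhere at most $k$. Then $a(v)=y(v'')$ and $b(v)=k-y(v')$ define a potential of value $kn-\sum y=\pi_k(H)$. ∎

**Corollary 1.** *Every $k$-optimal path partition of an acyclic weighted digraph has an orthogonal partial $k$-coloring.*

*Proof.* Take the potential of Proposition 2 and put $S_i=\{v: a(v)<i\le b(v)\}$. These sets are stable by condition 2 and respect $w$ by condition 1. By Proposition 1, each long path meets all of them. On a short path each vertex $v$ receives $w(v)$ colors, and the colors increase along the path. ∎

# Chapter 2. Digraphs with Cycles

For $k=1$ the weights are irrelevant, and the Main Theorem reduces to the Gallai–Milgram theorem in the form quoted in the introduction. The remaining cases are Theorems 1 and 2 below.

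## 1. Two colors

**Theorem 1.** *Every $2$-optimal path partition $\mathcal P$ of a weighted digraph $D$ has an orthogonal partial $2$-coloring.*

(Remark: the case $w\equiv1$ is due to Berger and Hartman [B-H]. The marking procedure below is a version of the argument of Gallai and Milgram.)

*Proof.* A short path is now a single vertex of weight one, which we call a *singleton*. We regard a path of $\mathcal P$ with $m$ vertices as having $m+1$ linearly ordered *gaps*: one before its first vertex, one between each two consecutive vertices, and one after its last vertex. Write $v^-$ and $v^+$ for the gaps immediately before and after $v$.

For a set $M$ of gaps, let $\partial M$ be the set of vertices $v$ such that $v^+$ is the earliest gap of $M$ on its path. Then $\partial M$ has at most one vertex on each path. It has exactly one on each path whose last gap is in $M$ and whose first gap is not.

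Call a set $F$ of arcs of $D$ *admissible* if each of its arcs joins two different paths of $\mathcal P$, and the spanning subdigraph $H_F$ formed by $F$ and the arcs of $\mathcal P$ is acyclic. An *$F$-labelling* is a map $h$ from the gaps to $\{0,1,2\}$ such that

1. $h$ is $0$ on the first gap and $2$ on the last gap of every long path;
2. $h(v^+)\le h(v^-)+w(v)$ for every vertex $v$, with equality for singletons;
3. $h(u^+)\le h(v^-)$ for every $uv\in F$.

Since $\mathcal P$ is $2$-optimal in $H_F$, Propositions 1 and 2 show that every admissible $F$ has an $F$-labelling.

A *frame* is a triple $(F,R_1,R_2)$, where $F$ is admissible and $R_1,R_2$ are sets of gaps, such that

- (a) every $F$-labelling is $1$ on $R_1$ and $2$ on $R_2$;
- (b) for every $uv\in F$, the gaps $u^+$ and $v^-$ both lie in $R_1$ or both lie in $R_2$;
- (c) $R_2$ contains the last gap of every long path, and on no path does a gap of $R_2$ precede a gap of $R_1$.

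By (a), the sets $R_1$ and $R_2$ are disjoint, and $R_2$ contains the first gap of no path. Frames exist: take $F=R_1=\varnothing$ and let $R_2$ consist of the last gaps of the long paths. Choose a frame with $|R_2|$ as large as possible, and put $S_2=\partial R_2$. This set meets every long path.

We claim that $S_2$ is stable. Suppose that $uv$ is an arc with $u,v\in S_2$. Let $T$ be the set of vertices that lie strictly after a vertex of $S_2$ on their path. Every arc $xy$ of $H_F$ with $x\in S_2\cup T$ has $y\in T$. This is clear for arcs of $\mathcal P$. For $xy\in F$, conditions (b) and (c) give $x^+\in R_2$, hence $y^-\in R_2$, hence $y\in T$. Since $u\notin T$, there is no path from $v$ to $u$ in $H_F$, so $F\cup\{uv\}$ is admissible.

Every $(F\cup\{uv\})$-labelling is $2$ on $v^-$. Such a labelling exists, so $v^-\notin R_1$. No later gap on that path lies in $R_1$ either, since $v^+\in R_2$. Thus $(F\cup\{uv\},R_1,R_2\cup\{v^-\})$ is a frame. As $v^-\notin R_2$, this contradicts maximality and proves the claim.

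To construct the other color class, put $F_0=F$ and
$$M_0=R_1\cup R_2\cup\{v^-: v\in S_2,\ w(v)=1\}\cup\{s^+: s\text{ is a singleton}\}.$$
We shall enlarge these sets while preserving three properties, all of which hold for $t=0$:

- $F_t$ is admissible;
- every $F_t$-labelling is at least $1$ on $M_t$;
- $y^-\in M_t$ for every $xy\in F_t$.

If there is an arc $uv$ with both ends in $\partial M_t$, put $F_{t+1}=F_t\cup\{uv\}$ and $M_{t+1}=M_t\cup\{v^-\}$. By the third property, no arc of $F_t$ enters the path of $u$ at or before $u$. So adding $uv$ creates no cycle. The other two properties clearly persist.

Since $M_t$ grows, the procedure stops, and at that point $S_1=\partial M_t$ is stable. The first gap of a long path is never in $M_t$, so $S_1$ meets every long path. By the choice of $M_0$, no vertex of weight one lies in both $S_1$ and $S_2$.

It remains to show that every singleton $s$ lies in $S_1\cup S_2$. If not, then $s^+\notin R_2$ and $s^-\in M_t$. Trace back the way $s^-$ was marked. We find gaps $g_0,\dots,g_m$, with $m\ge0$, $g_0\in M_0$ and $g_m=s^-$, and arcs $u_jv_j$ added by the procedure with $u_j^+=g_{j-1}$ and $v_j^-=g_j$. Let $F'$ consist of $F$ and these $m$ arcs. It is admissible, being contained in $F_t$. Every $F'$-labelling $h$ satisfies
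$$1\le h(g_0)\le h(g_1)\le\cdots\le h(g_m)=h(s^+)-1\le1 .$$
Hence
$$\bigl(F',\ R_1\cup\{g_0,\dots,g_m\},\ R_2\cup\{s^+\}\bigr)$$
satisfies (a) and (b). Each $g_j$ was at some stage the earliest marked gap on its path, so no gap of $R_2$ precedes it. Also $s^+$ precedes no gap. So (c) holds too, contradicting maximality. ∎

## 2. Three or more colors

Let $k\ge3$. We work with points of $\mathbb Z^3$, ordered coordinatewise, and write $\mathbf m$ for $(m,m,m)$. Subscripts $j$ are read modulo 3. Put
$$
\begin{aligned}
p_0&=(0,1,2), & p_1&=(2,0,1), & p_2&=(1,2,0),\\
e_0&=(0,0,1), & e_1&=(1,0,0), & e_2&=(0,1,0).
\end{aligned}
$$
We shall use the inequalities
$$\mathbf 0\le e_j\le\mathbf 1,\qquad e_j\le p_j\le e_j+\mathbf 1\le\mathbf 2 .$$

Consider the following seven lists of points, each ending with $\mathbf 3,\mathbf 4,\dots,\mathbf k$:
$$
\begin{aligned}
A&:\quad \mathbf 0,\ \mathbf 1,\ \mathbf 2,\ \mathbf 3,\dots,\mathbf k;\\
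B_j&:\quad \mathbf 0,\ e_j,\ e_j+\mathbf 1,\ e_j+\mathbf 2,\ \mathbf 3,\dots,\mathbf k;\\
C_j&:\quad \mathbf 0,\ e_j,\ p_j,\ p_{j-1}+\mathbf 1,\ e_{j-1}+\mathbf 2,\ \mathbf 3,\dots,\mathbf k.
\end{aligned}
$$

**Definition.** The weighted digraph $D_k$ has one vertex $v$ for each pair of consecutive points in each list, with different lists giving different vertices. We denote the two points by $a(v)$ and $b(v)$, in that order. There are three further vertices $s_j$, with $a(s_j)=p_j$ and $b(s_j)=p_j+\mathbf 1$.

Let $u_j$ be the vertex of $C_j$ with $a(u_j)=p_j$ and $b(u_j)=p_{j-1}+\mathbf 1$. The three vertices $u_j$ have weight two, and all others have weight one.

There is an *ordinary arc* $xy$ whenever $b(x)\le a(y)$. In addition there are three *special arcs* $u_0u_1$, $u_1u_2$ and $u_2u_0$.

Each list gives a long path, which we call by the same name. These seven paths and the three one-vertex paths $s_j$ form a path partition $\mathcal P$ with $|\mathcal P|_k=7k+3$. The digraph $D_3$ has $3+12+15+3=33$ vertices.

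For every vertex $v$, the coordinate sum of $b(v)$ exceeds that of $a(v)$. Hence the ordinary arcs form no loop or cycle. For $u_j$ these sums are $6$ and $3$, so no path of ordinary arcs leads from one $u_j$ to another. The special triangle is therefore the only cycle of $D_k$.

**Proposition 3.** *The partition $\mathcal P$ is $k$-optimal.*

*Proof.* If $v$ has weight one, then $b(v)-a(v)\in\{0,1\}^3$. For the other three vertices we have:

| $v$ | $a(v)$ | $b(v)$ | $b(v)-a(v)$ |
|---|---|---|---|
| $u_0$ | $(0,1,2)$ | $(2,3,1)$ | $(2,2,-1)$ |
| $u_1$ | $(2,0,1)$ | $(1,2,3)$ | $(-1,2,2)$ |
| $u_2$ | $(1,2,0)$ | $(3,1,2)$ | $(2,-1,2)$ |

So every coordinate of $b(v)-a(v)$ is at most $w(v)$. The inequality $b(x)\le a(y)$ fails only in the first coordinate for $xy=u_2u_0$, only in the second for $u_0u_1$, and only in the third for $u_1u_2$.

Thus, for each special arc $f$, one coordinate of $(a,b)$ is a potential of $D_k-f$. Its value is $7k+3$, since the sum along each list telescopes to $k$. Every path partition of $D_k$ omits some special arc, so by Proposition 1 its $k$-norm is at least $7k+3$. ∎

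We turn to colorings. Given a stable set $S$, call a point $x$ *low* for $S$ if $x\le a(v)$ for some $v\in S$, and *high* for $S$ if $x\ge b(v)$ for some $v\in S$. A point below a low point is low, and a point above a high point is high. No point is both. Indeed, that would give $b(v)\le a(v')$ with $v,v'\in S$, which is impossible if $v=v'$ and yields an arc otherwise.

A *transversal* is a stable set that meets all seven long paths.

**Lemma 1.** *Let $S$ be a transversal, and let $v$ be a vertex of some $B_j$ or one of the vertices $u_j$. If $a(v)$ is not high for $S$ and $b(v)$ is not low for $S$, then $v\in S$.*

*Proof.* In the list of $v$, every point before $a(v)$ is at most $a(v)$, and every point after $b(v)$ is at least $b(v)$. A vertex of $S$ earlier on the path would therefore make $a(v)$ high, and one later on the path would make $b(v)$ low. But $S$ meets the path. ∎

The vertices of $A$ are pairwise adjacent, so a transversal $S$ contains exactly one of them. If this vertex $v$ has $b(v)=\mathbf i$, we say that $S$ has *level* $i$. In that case $\mathbf i-\mathbf 1$ is low and $\mathbf i$ is high. The purpose of the paths $B_j$ is to keep transversals of different levels from crossing.

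**Lemma 2.** *Let $S$ and $S'$ be transversals of levels $i<i'\le3$ with no common vertex of weight one. Then none of the six points $p_j$ and $p_j+\mathbf 1$ is both low for $S$ and high for $S'$.*

*Proof.* Suppose that $p_j$ is low for $S$ and high for $S'$. Since $p_j\le\mathbf 2$, we have $i'\ne3$, so $(i,i')=(1,2)$. The point $e_j$ is at most both $p_j$ and $\mathbf 1$, so it is low for both sets. The point $e_j+\mathbf 1$ is at least both $\mathbf 1$ and $p_j$, so it is high for both sets. By Lemma 1, both contain the second vertex of $B_j$, which has weight one.

Suppose next that $p_j+\mathbf 1$ is low for $S$ and high for $S'$. Since $p_j+\mathbf 1\ge\mathbf 1$, we have $i\ne1$, so $(i,i')=(2,3)$. The same argument, with $\mathbf 1$ added to every point, shows that $e_j+\mathbf 1$ is low and $e_j+\mathbf 2$ is high for both sets. So both contain the third vertex of $B_j$, which also has weight one. ∎

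**Proposition 4.** *No family of transversals of $D_k$ respects $w$ and covers $s_0$, $s_1$ and $s_2$.*

*Proof.* Suppose there is such a family, and discard the members that contain no $s_j$. The remaining members have distinct levels, because the vertices of $A$ have weight one. Let $c_j$ be the level of the member containing $s_j$. For this member $p_j$ is low and $p_j+\mathbf 1$ is high. In particular $\mathbf 3$ is high, so $c_j\le3$.

We claim that
$$\text{a member of level } i \text{ with } c_j\le i\le c_{j-1}\text{ contains } u_j. \tag{$*$}$$
Let $S$ be such a member. The point $a(u_j)=p_j$ is not high for $S$. This is clear if $i=c_j$, and follows from Lemma 2 if $i>c_j$. Likewise $b(u_j)=p_{j-1}+\mathbf 1$ is not low for $S$. This is clear if $i=c_{j-1}$, and follows from Lemma 2 if $i<c_{j-1}$. Now $(*)$ follows from Lemma 1.

At least one of the three inequalities $c_j\le c_{j-1}$ holds. If two of them hold, then $c_{j+1}\le c_j\le c_{j-1}$ for some $j$. By $(*)$, the member of level $c_j$ contains both $u_j$ and $u_{j+1}$. These are joined by a special arc, a contradiction.

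If only one holds, then $c_j<c_{j+1}<c_{j+2}=c_{j-1}$ for some $j$. By $(*)$, three different members contain $u_j$. But $w(u_j)=2$, again a contradiction. ∎

**Theorem 2.** *For every $k\ge3$ there is a weighted digraph with a $k$-optimal path partition that has no orthogonal partial $k$-coloring. It may be chosen to have exactly one cycle, three vertices of weight two, and all other weights equal to one.*

*Proof.* Take $D_k$ and $\mathcal P$, which is $k$-optimal by Proposition 3. In an orthogonal partial $k$-coloring, every class would be a transversal and every $s_j$ would be colored. This contradicts Proposition 4. ∎

This completes the proof of the Main Theorem.

## 3. Packs and Linial's inequality

An *$\ell$-pack* is a family of at most $\ell$ vertex-disjoint paths. It is *optimal* if its total weight is as large as possible. A *coloring* is a family of stable sets containing each vertex $v$ exactly $w(v)$ times. It is *orthogonal* to an $\ell$-pack if each class $S$ meets $\min(|S|,\ell)$ of the paths.

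For $w\equiv1$, Aharoni, Hartman and Hoffman [AHH] conjectured that every optimal pack has an orthogonal coloring, and Lei, Shi and Yang [LSY] showed that this would follow from Berge's conjecture. The weighted form fails in the same example.

**Corollary 2.** *The seven long paths of $D_3$ form an optimal $7$-pack with no orthogonal coloring.*

*Proof.* Let $W$ be the total weight of $D_3$. A $7$-pack of weight $W'$, completed by one-vertex paths, gives a path partition of $3$-norm at most $21+W-W'$. By Proposition 3 this is at least $24$, so $W'\le W-3$. Our pack attains this bound.

In an orthogonal coloring, a class $S$ containing some $s_j$ meets at most $|S|-1$ paths of the pack, and so must meet all seven. These classes contradict Proposition 4. ∎

Finally we show that the numerical statement is unaffected by weights. The essential ingredient is the following result of Lei, Shi and Yang [LSY, Lemmas 2.1 and 2.4], in which $H$ is obtained by deleting the back arcs of a depth-first search.

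**Proposition 5.** *Every digraph $D$ has an acyclic spanning subdigraph $H$ with the following property. Let $X$ and $T$ be disjoint sets of vertices such that every path of $H$ between two distinct vertices of $X$ has an internal vertex in $T$. Then $X$ contains a stable set of $D$ of size at least $|X|-|T|$.* ∎

Their deduction of Linial's conjecture carries over to weights directly.

**Corollary 3.** *Every weighted digraph $D$ has a partial $k$-coloring $(S_1,\dots,S_k)$ with $\sum_i|S_i|\ge\pi_k(D)$.*

*Proof.* Let $H$ be as in Proposition 5. By Proposition 2 it has a potential $(a,b)$ of value $\pi_k(H)\ge\pi_k(D)$. For $1\le i\le k$ put
$$X_i=\{v: a(v)<i\le b(v)\},\qquad T_i=\{v: b(v)<i\le a(v)\}.$$
The value of the potential is $\sum_i(|X_i|-|T_i|)$.

Consider a path of $H$ between two distinct vertices of $X_i$. Its first vertex has $b\ge i$, while its next-to-last vertex has $b<i$. The first vertex on it with $b<i$ is therefore internal and lies in $T_i$. By Proposition 5, $X_i$ contains a stable set $S_i$ of $D$ of size at least $|X_i|-|T_i|$. Each vertex $v$ lies in at most $w(v)$ of the sets $X_i$, so the $S_i$ form the required partial coloring. ∎

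## Bibliography

[AHH] R. Aharoni, I. Ben-Arroyo Hartman, and A. J. Hoffman, Path partitions and packs of acyclic digraphs, *Pacific J. Math.* **118** (1985), 249–259.

[Ber] C. Berge, $k$-optimal partitions of a directed graph, *European J. Combin.* **3** (1982), 97–101.

[B-H] E. Berger and I. Ben-Arroyo Hartman, Proof of Berge's strong path partition conjecture for $k=2$, *European J. Combin.* **29** (2008), 179–192.

[Cam] K. Cameron, On $k$-optimum dipath partitions and partial $k$-colourings of acyclic digraphs, *European J. Combin.* **7** (1986), 115–118.

[C-E] K. Cameron and J. Edmonds, Coflow polyhedra, *Discrete Math.* **101** (1992), 1–21.

[Ege] J. Egerváry, Matrixok kombinatorius tulajdonságairól, *Mat. Fiz. Lapok* **38** (1931), 16–28.

[Fra] A. Frank, On chain and antichain families of a partially ordered set, *J. Combin. Theory (B)* **29** (1980), 176–184.

[G-M] T. Gallai and A. N. Milgram, Verallgemeinerung eines graphentheoretischen Satzes von Rédei, *Acta Sci. Math. (Szeged)* **21** (1960), 181–186.

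[G-K] C. Greene and D. J. Kleitman, The structure of Sperner $k$-families, *J. Combin. Theory (A)* **20** (1976), 41–68.

[Her] D. Herskovics, Proof of Berge's path partition conjecture for $k\ge\lambda-3$, *Discrete Appl. Math.* **209** (2016), 137–143.

[LSY] H. Lei, Y. Shi, and Z. Yang, Proof of Linial's conjectures on path partitions and colourings of digraphs, preprint, arXiv:2612.28170 (2026).

[Lin] N. Linial, Extending the Greene–Kleitman theorem to directed graphs, *J. Combin. Theory (A)* **30** (1981), 331–334.

[Sri] S. Sridharan, On the strong path partition conjecture of Berge, *Discrete Math.* **117** (1993), 265–270.
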